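\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Random vertex deletions in a random regular graph:\\
a short proof by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greenhill, Holt and Wormald proved that deleting each vertex of a random
$d$-regular graph with probability at most $n^{-\eta}$ typically leaves a
giant expander together with trees of bounded size. We give a proof of their
full theorem in about a page, with explicit constants. No ball of constant
radius contains more than $1/\eta$ deleted vertices, and a double count shows
that every deletion with this property preserves expansion outside the small
components. The same property gives the optimal bound on the size of those
components.
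\end{abstract}

\section{Introduction}

For a set $S$ of vertices of a graph $H$, let $N_H(S)$ be the set of vertices
outside $S$ that have a neighbour in $S$. For $\beta>0$, call $H$ a
\emph{$\beta$-expander} if $|N_H(S)|\ge\beta|S|$ whenever $|S|\le |V(H)|/2$.
A $\beta$-expander is connected, since otherwise its smallest component would
violate the definition.

Fix $d\ge3$ and $\eta>0$. Let $G$ be a uniformly random simple $d$-regular
graph on $n$ vertices, where $dn$ is even. Delete each vertex independently
with probability $p=p(n)$, where $p\le n^{-\eta}$ for all large $n$, and let
$R$ be the set of deleted vertices. This covers $p=n^{-\alpha(n)}$ for every
function $\alpha$ with $\alpha(n)\ge\eta$ for large $n$. As usual, a.a.s.\
means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}[Greenhill, Holt and Wormald \cite{GHW}]\label{ghw}
There is a constant $\beta>0$ such that a.a.s.\ the following hold.
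\begin{itemize}
\item[(a)] $G-R$ has a component with $n-o(n)$ vertices that is a
$\beta$-expander, and all other components are trees of bounded size.
\item[(b)] If $\eta>\frac1{2(d-1)}$, then the other components are isolated
vertices, and there are $o(n^{(d-2)/(2d-2)})$ of them.
\item[(c)] If $\eta\ge\frac1{d-1}$, then $G-R$ is itself a $\beta$-expander.
\end{itemize}
\end{theorem}

\paragraph{Previous proofs.}
The proof in \cite{GHW} follows the degree sequence, the pendant trees, the
$2$-core and the kernel of $G-R$ in the pairing model. It applies an expansion
result from \cite{BKW} to the kernel, and then transfers the expansion back to
the giant component.

The simplest earlier proof that we know is by Ben-Shimon and Krivelevich
\cite{BK}. For fixed $\alpha$, they obtain a giant expander and bounded
components starting from any bounded-degree expander. They first find the
giant component. They then exclude components of intermediate size by a union
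bound over all connected sets, a technique also used in \cite{ABS}. A second
such union bound, with a binomial tail estimate, shows that connected sets
expand, and a further step passes to arbitrary sets. For the thresholds in (b)
and (c) they use Friedman's eigenvalue theorem \cite{F} and a case analysis of
sets with at most $39$ vertices. They improve the condition in (c) to
$\alpha>1/d$, and bound the size of the small components by
$\frac{4(d-1)}{\alpha(d-2)^2}+1$. They remark that the assertion about trees
and the count of isolated vertices can be derived by further arguments.

\paragraph{What is new.}
Like \cite{BK}, we start from the expansion of $G$. The new step is
Lemma~\ref{count}, a deterministic inequality that treats all sets at once,
whether small or large, connected or not. It removes the enumeration of
connected sets, the tail estimates, and the separate argument for the giant
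component. We also need no eigenvalues and no case analysis, because the
thresholds in (b) and (c) are read off from a single formula. We prove the
following sharper statement.

\begin{theorem}\label{main}
Let $k=\lfloor1/\eta\rfloor+1$. A.a.s.\ $G-R$ has a component with $n-o(n)$
vertices that is a $\frac1{200k}$-expander, and every other component is a
tree whose number $t$ of vertices satisfies
\begin{equation}\label{size}
(d-2)t+2\le 1/\eta .
\end{equation}
\end{theorem}

\begin{proof}[Theorem~\ref{main} implies Theorem~\ref{ghw}]
Part (a) is immediate. If $\eta>1/d$, then \eqref{size} fails for every
$t\ge1$. This gives (c), in the improved range of \cite{BK}. If
$\eta>1/(2d-2)$, then \eqref{size} fails for every $t\ge2$, and the expected
number of isolated vertices is at most
$np^d\le n^{1-d\eta}=o(n^{(d-2)/(2d-2)})$. Markov's inequality gives (b).
\end{proof}

We use two classical facts about $G$, neither of which involves deletions.
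\begin{itemize}
\item[(A)] A.a.s.\ $G$ is a $\frac1{100}$-expander (see Bollob\'as \cite{B88}).
\item[(B)] For each fixed $\ell$, the expected number of cycles of length
$\ell$ in $G$ is $O(1)$ (Bollob\'as \cite{B80}, Wormald \cite{W}).
\end{itemize}
For completeness, both are proved in the appendix.

\section{The proof}\label{proof}

Given a positive integer $r$, call two vertices \emph{near} each other if
their distance in $G$, before the deletions, is at most $r$. In particular,
each vertex is near itself. The following lemma holds for every graph $G$ and
every set $R$ of deleted vertices.

\begin{lemma}\label{count}
Suppose that every vertex is near at most $k-1$ deleted vertices. Let $L$ be
the union of the components of $G-R$ that have at least $r$ vertices. Then
every $S\subseteq V(L)$ satisfies
\[
|N_G(S)|\le k\,|N_L(S)|+\frac kr\,|S|.
\]
\end{lemma}

\begin{proof}
The undeleted vertices of $N_G(S)$ form the set $N_L(S)$. Consider a deleted
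vertex $x\in N_G(S)$, with a neighbour $v\in S$. By the definition of $L$,
there is a connected subgraph of $L$ that contains $v$ and has exactly $r$
vertices. All these vertices are near $x$. Being connected, the subgraph
either meets $N_L(S)$ or lies inside $S$. Hence
\begin{center}
$x$ is near a vertex of $N_L(S)$, \quad or \quad $x$ is near $r$ vertices of $S$.
\end{center}
By hypothesis, at most $(k-1)|N_L(S)|$ deleted vertices are of the first kind.
There are at most $(k-1)|S|$ near pairs in $R\times S$, so at most
$(k-1)|S|/r$ deleted vertices are of the second kind. Adding the $|N_L(S)|$
undeleted neighbours gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $r=200k$. Each vertex is near at most $M=d^{r+1}$ vertices, and $M$ is a
constant. So, conditional on $G$, a given vertex is near at least $j$ deleted
vertices with probability at most $(Mp)^j$. It follows that a.a.s.:
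\begin{itemize}
\item[(i)] no vertex is near $k$ or more deleted vertices;
\item[(ii)] only $o(n)$ vertices are near a deleted vertex;
\item[(iii)] no vertex on a cycle of $G$ of length at most $2r$ is near a
deleted vertex.
\end{itemize}
Indeed, the expected numbers of the vertices in question are respectively
$O(np^k)=o(1)$ since $k\eta>1$, then $O(np)=o(n)$, and finally $O(p)=o(1)$ by
(B). Now apply Markov's inequality. From here on, assume that (i)--(iii) hold,
that $G$ is a $\frac1{100}$-expander as in (A), and that $n\ge r$. The rest of
the argument is deterministic.

\medskip\noindent\emph{Small components.}
Let $C$ be the vertex set of a component of $G-R$ with $t<r$ vertices. The set
$N_G(C)$ is nonempty, because $G$ is connected. Its vertices are all deleted,
and each of them is near every vertex of $C$.

Let $F$ be the connected graph on $C\cup N_G(C)$ formed by the edges of $G$
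that meet $C$. A cycle in $F$ would pass through $C$ and have at most $2t$
edges, contrary to (iii). Thus $F$ is a tree, and so is its connected subgraph
$G[C]$. Counting the edges of $F$ in two ways gives
$dt-(t-1)=t+|N_G(C)|-1$. Therefore, by (i),
\[
(d-2)t+2=|N_G(C)|\le k-1\le1/\eta .
\]

\medskip\noindent\emph{Large components.}
Let $L$ be the union of the remaining components. Every vertex outside $L$ is
deleted or lies in a small component, so it is near a deleted vertex. By (ii),
$L$ has $n-o(n)$ vertices. If $S\subseteq V(L)$ and $|S|\le|V(L)|/2$, then the
expansion of $G$, (i) and Lemma~\ref{count} give
\[
\frac{|S|}{100}\le|N_G(S)|\le k\,|N_L(S)|+\frac{|S|}{200}.
\]
So $L$ is a $\frac1{200k}$-expander. In particular it is connected, and hence
is a single component.
\end{proof}

\section{Remarks}

\paragraph{1. Limited independence suffices.}
The proof of Theorem~\ref{main} uses the distribution of $R$ only through the
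bound $\Pr(A\subseteq R\mid G)\le p^{|A|}$ for $|A|\le k$. So the theorem also
holds for $k$-wise independent deletions. In contrast, the union bounds in
\cite{BK} involve the joint behaviour of up to linearly many vertices.

\paragraph{2. Other expanders.}
Let $G$ be any $c$-expander of maximum degree at most $\Delta$, with $c$ and
$\Delta$ fixed. Take $r=\lceil2k/c\rceil$, and omit (iii) and the argument
about $F$. The proof shows that a.a.s.\ $G-R$ has a component with $n-o(n)$
vertices that is a $\frac c{2k}$-expander, and that every other component $C$
satisfies $c|C|\le|N_G(C)|\le1/\eta$. This recovers the main theorem of
\cite{BK}. Our expansion constant does not depend on $\Delta$, whereas the one
obtained there contains a factor $1/\Delta$.

\paragraph{3. The bound \eqref{size} is optimal.}
Let $p=n^{-\eta}$ and let $t\ge1$ satisfy \eqref{size}. If $G$ is connected,
greedily choose $\Omega(n)$ vertices at mutual distance more than $2t$, and
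extend each to a connected set $C$ of $t$ vertices. The sets $C\cup N_G(C)$
are disjoint, and $|N_G(C)|\le dt-2(t-1)\le1/\eta$. So the sets $C$ become
components of $G-R$ independently, each with probability at least $(1-p)^t/n$.
Hence a component with $t$ vertices appears with probability bounded away
from $0$.

\appendix
\section{Proofs of the classical facts}

These are the standard first moment arguments of \cite{B80,B88}, with crude
constants. In the pairing model, each vertex is given $d$ points, and a
uniformly random perfect matching of the $dn$ points defines a multigraph.
This multigraph is simple with probability tending to $e^{-(d^2-1)/4}>0$, and
conditional on being simple it is distributed as $G$ \cite{B80}. So it
suffices to prove (A) and (B) for the multigraph.

\begin{proof}[Proof of (B)]
There are at most $(d^2n)^\ell$ ways to choose $\ell$ pairs of points that
form a cycle of length $\ell$. Each choice appears in the matching with
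probability $\prod_{i=1}^{\ell}(dn-2i+1)^{-1}=O(n^{-\ell})$.
\end{proof}

\begin{proof}[Proof of (A)]
Let $1\le s\le n/2$ and put $b=\binom ns$, so that $b\ge\max(n,2^s)$. Suppose
that a set $S$ of $s$ vertices has fewer than $s/100$ outside neighbours. Then
fewer than $ds/100$ edges leave $S$, so some set $X$ of $x\ge0.99\,ds$ of its
$ds$ points is matched within itself. There are $b$ choices for $S$. Given
$S$, the number of choices for $X$ is at most
\[
\sum_{i\le ds/100}\binom{ds}{i}\le(100e)^{ds/100}\le2^{0.09ds}\le b^{0.09d}.
\]
A given $X$, necessarily of even size, is matched within itself with
probability
\[
\binom{dn/2}{x/2}\Big/\binom{dn}{x}
\le\binom{dn}{x}^{-1/2}
\le\binom{dn}{ds}^{-0.495}
\le b^{-0.495d}.
\]
The first and last inequalities use $\binom uv^m\le\binom{mu}{mv}$. The middle
one holds because $\binom{dn}{j}^{1/j}$ decreases with $j$, being the
geometric mean of the first $j$ terms of the decreasing sequence $(dn-i+1)/i$.

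Since $d\ge3$, such a set $S$ of size $s$ exists with probability at most
\[
b^{1-0.405d}\le b^{-1/5}\le n^{-1/10}\,2^{-s/10}.
\]
The sum over $s$ is $O(n^{-1/10})$.
\end{proof}

\end{document}
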